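\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of continuity outside the jump set for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Silvestre's theorem that entropy solutions of genuinely nonlinear scalar conservation laws are continuous at every point outside the jump set, in any dimension. The original proof relies on velocity averaging and on a blow-up theorem of De Lellis, Otto and Westdickenberg. We replace both by one integration by parts against an explicit Gaussian, which solves a heat equation whose time variable is the level of the solution. We also recover Silvestre's oscillation estimate and his theorems on entropy dissipation and on decay in $L^\infty$.
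\end{abstract}

\maketitle

\section{Introduction}

This note concerns bounded entropy solutions of
\begin{equation} \label{e:law}
 \dv A(u) = 0 \quad \text{in } \Omega,
\end{equation}
where $\Omega \subset \R^d$ is open, $u$ takes values in a compact interval $I$, and $A : I \to \R^d$. We write $a = A'$. The evolution equation
\begin{equation} \label{e:evolution}
 u_t + \dv f(u) = 0 \quad \text{in } (0,\infty) \times \R^n
\end{equation}
is the case $d = n+1$, $a = (1,f')$. We work under the genuine nonlinearity condition of Lions, Perthame and Tadmor \cite{LPT}.

\begin{ass} \label{a:nonlinear}
We have $a \in C^1(I)$, and for some $\alpha \in (0,1]$ and $C_0>0$,
\[ |\{ v \in I : |a(v) \cdot \xi| < \delta \}| \leq C_0 \delta^\alpha \qquad \text{whenever } |\xi| = 1 \text{ and } \delta>0. \]
\end{ass}

Let $\mu$ be the kinetic entropy dissipation measure of $u$, recalled in Section \ref{s:preliminaries}. De Lellis, Otto and Westdickenberg \cite{DOW} defined the jump set
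\[ J := \left\{ x \in \Omega : \limsup_{r \to 0} \frac{\mu(B_r(x) \times \R)}{r^{d-1}} > 0 \right\}. \]
By classifying blow-up limits, they showed that $J$ is rectifiable and that $u$ has vanishing mean oscillation at each point of $\Omega \setminus J$. The main theorem of Silvestre \cite{Sil} upgrades the last property to continuity. Our purpose is to give a simpler proof of it.

\begin{thm}[Silvestre] \label{t:continuity}
Under Assumption \ref{a:nonlinear}, every entropy solution of \eqref{e:law} satisfies
\[ \lim_{r \to 0} \Big( \esssup_{B_r(x)} u - \essinf_{B_r(x)} u \Big) = 0 \qquad \text{for every } x \in \Omega \setminus J. \]
In particular, $u$ has a representative that is continuous at every point of $\Omega \setminus J$.
\end{thm}

The only proof we know in general dimension is the original one. It builds a kinetic formulation for subsolutions, with two defect measures. A velocity averaging lemma and the fractional Sobolev embedding give a gain of integrability, and De Giorgi's iteration \cite{DG} turns this gain into a local $L^1$ to $L^\infty$ estimate. That estimate is then combined with the vanishing mean oscillation theorem of \cite{DOW}, which rests on compactness and a Liouville theorem.

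Of these steps we keep only the iteration, whose use in this problem is Silvestre's idea. The others are replaced by Lemma \ref{l:key}. It says that, for $k<\ell$, the sets $\{u>\ell\}$ and $\{u \leq k\}$ cannot come close to each other without dissipating entropy. We use it once as an isoperimetric inequality, to show that both sets have positive density at a point of discontinuity. We use it again as a Poincar\'e inequality, to conclude that such a point lies in $J$. The $L^1$ to $L^\infty$ estimate of \cite{Sil} is obtained on the way, in Theorem \ref{t:oscillation}.

The idea of the lemma is the following. Up to dissipation, the set $\{u>v\}$ is invariant under translations along $a(v)$, and it grows as $v$ decreases. We let $v$ run from $\ell$ down to $k$ as the time of a diffusion which, at time $v$, acts only in the direction $a(v)$. By genuine nonlinearity, the resulting Gaussian spreads in all directions. If the diffusion is switched on slowly enough, this Gaussian can be used to test the entropy inequalities, even though it starts from a Dirac mass.

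Several earlier ideas are close to this one. Combining transport along different vectors $a(v)$ with the nesting of the level sets goes back to \cite{DOW}. Marconi \cite{Mar} made it quantitative in order to compare averages of $u$ over nearby balls, extending a result of Lamy and Otto \cite{LO}; to pass from averages to $u$ itself, he uses the theorem of \cite{DOW}. In one space dimension, Golse and Perthame \cite{GP} proved regularity without Fourier analysis. For the multidimensional Burgers equation, Serre and Silvestre \cite{SS} replaced averaging by compensated integrability \cite{Ser}, which is proved through the Monge--Amp\`ere equation. Their tensor has the same form as our covariance matrix. Finally, deducing isoperimetric inequalities from heat kernel bounds is classical, see Ledoux \cite{Led}, and the ordinary heat flow has recently been applied to measures satisfying first order equations \cite{GR, DGPR}. We have not seen the test function of Lemma \ref{l:key} elsewhere.

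For completeness, we also derive the two other theorems announced in \cite{Sil}.

\begin{thm}[Silvestre] \label{t:dissipation}
Under the hypotheses of Theorem \ref{t:continuity}, $\mu((\Omega \setminus \overline J) \times \R) = 0$.
\end{thm}

\begin{thm} \label{t:decay}
Let $a = (1,f') \in C^m(I)$, and suppose that $a(v), a'(v), \dots, a^{(m)}(v)$ span $\R^{n+1}$ for each $v \in I$. Let $u$ be the entropy solution of \eqref{e:evolution} with initial value $u_0 \in L^1(\R^n)$ taking values in $I$. Then
\[ |u(t,x)| \leq C \|u_0\|_{L^1}^\gamma t^{-n\gamma} \quad \text{a.e.,} \qquad \text{for } 0 < \gamma \leq \gamma_0 := \Big( 1 + \frac{n(2m-n+1)}2 \Big)^{-1}, \]
where $C$ depends only on $f$, $I$ and $\gamma$.
\end{thm}

This is proved in \cite{Sil} for $\gamma<\gamma_0$. For the multidimensional Burgers equation, the endpoint is in \cite{SS}.

The proof of Theorem \ref{t:continuity} is contained in Sections \ref{s:preliminaries}--\ref{s:continuity} and uses nothing about conservation laws beyond the definitions. Theorems \ref{t:decay} and \ref{t:dissipation} are deduced in Sections \ref{s:decay} and \ref{s:dissipation}.

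\section{Preliminaries}
\label{s:preliminaries}

\subsection{Entropy solutions}

For a measurable function $u : \Omega \to I$ and $v \in I$, the flux of the entropy $(u-v)_+$ is
\begin{equation} \label{e:flux}
 q_v(x) := \big( A(u(x)) - A(v) \big) \one_{u(x)>v} = \int_v^{\max I} a(w) \one_{u(x)>w} \dd w.
\end{equation}
We call $u$ an \emph{entropy subsolution} if $\mu_v := -\dv q_v$ is a nonnegative distribution, hence a Radon measure, for every $v \in I$. It is an \emph{entropy solution} if also $\dv A(u) = 0$. These are the usual definitions, written with the entropies of Kruzhkov \cite{Kru}.

The kinetic entropy dissipation measure is $\mathrm{d}\mu = \mathrm{d}\mu_v(x) \dd v$, extended by zero for $v \notin I$. Indeed, differentiating the definition of $\mu_v$ in $v$ gives the kinetic equation $a(v) \cdot \nabla \one_{u>v} = \partial_v \mu$ of \cite{LPT}.

Since $q_v$ is bounded and vanishes where $u \leq v$, for $0 \leq \zeta \in C_c^\infty(\Omega)$ we have
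\begin{equation} \label{e:caccioppoli}
 \int \zeta \dd \mu_v = \int q_v \cdot \nabla \zeta \dd x \leq C \|\nabla \zeta\|_{L^\infty} \, |\{u>v\} \cap \supp \zeta|.
\end{equation}

Both notions are invariant under translations and dilations in $x$. If $u$ is an entropy solution, then $-u$ is an entropy solution with $a(-v)$ in place of $a(v)$, because its flux at the level $-v$ is $q_v - A(u) + A(v)$.

\subsection{Semicontinuous envelopes}

As in \cite{Sil}, we set
\[ \overline u(x) := \lim_{r \to 0} \esssup_{B_r(x)} u, \qquad \underline u(x) := \lim_{r \to 0} \essinf_{B_r(x)} u. \]
These functions are upper and lower semicontinuous, respectively, so both are continuous at any point where they agree. At Lebesgue points of $u$ we have $\underline u \leq u \leq \overline u$.

\subsection{The nonlinearity condition}

We use Assumption \ref{a:nonlinear} only through the following consequence. There are $c_0>0$ and $\beta \geq 1$ such that
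\begin{equation} \label{e:gram}
 \int_v^{v+h} |a(w) \cdot \xi|^2 \dd w \geq c_0 h^\beta \qquad \text{whenever } [v,v+h] \subset I \text{ and } |\xi|=1.
\end{equation}
Indeed, $|a \cdot \xi| \geq (h/(2C_0))^{1/\alpha}$ on at least half of $[v,v+h]$, so we can take $\beta = 1+2/\alpha$.

Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $d$, $\beta$, $c_0$ and upper bounds for $\max_{v \in I} |v|$ and $\|a\|_{C^1(I)}$.

\section{A Gaussian test function}
\label{s:gaussian}

The following lemma is our main estimate. Its left hand side is the amount of heat that escapes from the set $E$ to $\{u \leq k\}$, or past the cutoff. We write $G_r(x) = r^{-d} G(x/r)$.

\begin{lemma} \label{l:key}
For any $k<\ell$ in $I$, there is a Gaussian probability density $G$ on $\R^d$, with $G \leq C (\ell-k)^{-2\beta d}$, which has the following property. Let $u$ be an entropy subsolution in $\Omega$, let $\zeta \in C_c^\infty(\Omega)$ with $0 \leq \zeta \leq 1$, and let $E \subset \{u>\ell\} \cap \{\zeta = 1\}$ be measurable. Then, for every $r>0$,
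\begin{equation} \label{e:key}
 |E| - \int_{\{u>k\}} \zeta \, (G_r * \one_E) \dd x \leq C r \left( \int_k^\ell \!\! \int \zeta \dd \mu_v \dd v + \|\nabla \zeta\|_{L^\infty} |E| \right).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} For $v \in [k,\ell)$, put $s = \ell-v$ and
\[ \sigma(v) := r^2 \min(v-k,\ell-v)^{3\beta}, \qquad \Sigma(v) := 2 \int_v^\ell \sigma(w) \, a(w) \otimes a(w) \dd w. \]
On the interval $[\ell-s/2,\ell-s/4]$ we have $\sigma \geq r^2 (s/4)^{3\beta}$. Applying \eqref{e:gram} to this interval gives
\[ \Sigma(v) \geq \rho^2 \, \mathrm{Id}, \qquad \text{where } \rho := c \, r s^{2\beta}. \]
Let $K_v$ be the centered Gaussian density with covariance $\Sigma(v)$. It is the convolution of the Gaussian of covariance $\rho^2 \, \mathrm{Id}$ with a probability measure, so
\begin{equation} \label{e:gaussian}
 K_v \leq \rho^{-d}, \qquad \|D^j K_v\|_{L^1} \leq C \rho^{-j} \quad \text{for } j \leq 3.
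\end{equation}
Since $\Sigma$ is proportional to $r^2$, we have $K_k = G_r$ for a Gaussian $G \leq C(\ell-k)^{-2\beta d}$ that does not depend on $r$.

Because $\Sigma' = -2\sigma \, a \otimes a$, the kernel solves the heat equation $\partial_v K_v + \sigma(v) (a(v) \cdot \nabla)^2 K_v = 0$. Therefore the functions
\[ \varphi_v := K_v * \one_E, \qquad \psi_v := \sigma(v) \, a(v) \cdot \nabla \varphi_v \]
satisfy $\psi_k = 0$ and
\begin{equation} \label{e:heat}
 \partial_v \varphi_v + a \cdot \nabla \psi_v = 0, \qquad \partial_v \psi_v = (\sigma a)' \cdot \nabla \varphi_v - \sigma^2 (a \cdot \nabla)^3 \varphi_v.
\end{equation}
Here $\sigma a$ is Lipschitz, with $\sigma \leq r^2 s^{3\beta}$ and $|(\sigma a)'| \leq C r^2 s^{3\beta-1}$. By \eqref{e:gaussian}, for $p = 1$ and $p=\infty$,
\begin{equation} \label{e:psi}
\begin{aligned}
 \|\psi_v\|_{L^p} &\leq C r s^\beta \|\one_E\|_{L^p}, \\
 \|\partial_v \psi_v\|_{L^p} &\leq C \left( \frac{r^2 s^{3\beta-1}}{r s^{2\beta}} + \frac{r^4 s^{6\beta}}{r^3 s^{6\beta}} \right) \|\one_E\|_{L^p} \leq C r \|\one_E\|_{L^p}.
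\end{aligned}
\end{equation}

\emph{Step 2: integration by parts.} Fix $x \in \Omega$ and consider the function
\[ v \mapsto \varphi_v(x) \one_{u(x)>v} - q_v(x) \cdot \nabla \psi_v(x). \]
It is locally Lipschitz on $[k,\ell)$, except for a possible downward jump at $v = u(x)$. Since $\partial_v q_v = -a(v) \one_{u>v}$, the first identity in \eqref{e:heat} shows that its derivative is $-q_v \cdot \nabla \partial_v \psi_v$ almost everywhere. We integrate over $v \in [k,t]$ with $t<\ell$, multiply by $\zeta$ and integrate in $x$. As $\zeta \one_{u>t} \geq \one_E$, this gives
\begin{equation} \label{e:parts}
 \int_E \varphi_t \dd x - \int_{\{u>k\}} \zeta \varphi_k \dd x \leq \int \zeta \, q_t \cdot \nabla \psi_t \dd x - \int_k^t \!\! \int \zeta \, q_v \cdot \nabla \partial_v \psi_v \dd x \dd v.
\end{equation}
For any smooth function $g$, the definition of $\mu_v$ yields
\[ \left| \int \zeta \, q_v \cdot \nabla g \dd x \right| = \left| \int \zeta g \dd \mu_v - \int g \, q_v \cdot \nabla \zeta \dd x \right| \leq \|g\|_{L^\infty} \int \zeta \dd \mu_v + C \|\nabla \zeta\|_{L^\infty} \|g\|_{L^1}. \]
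Taking $g = \partial_v \psi_v$ and using \eqref{e:psi}, we bound the last term of \eqref{e:parts} by the right hand side of \eqref{e:key}. Taking $g = \psi_t$ and using \eqref{e:psi} and \eqref{e:caccioppoli}, we see that the term before it tends to zero as $t \to \ell$. Finally, $\Sigma(t) \to 0$, so $\varphi_t \to \one_E$ in $L^1$ and $\int_E \varphi_t \dd x \to |E|$.
\end{proof}

\section{De Giorgi iteration}
\label{s:degiorgi}

We first apply Lemma \ref{l:key} with $r$ just large enough for half of the heat to escape. The resulting inequality is iterated as in \cite{DG, Sil}.

\begin{prop} \label{p:density}
Let $u$ be an entropy subsolution in $B_2$, and let $k<\ell$ belong to $I$. If
\[ |\{u>k\} \cap B_2| \leq c \, (\ell-k)^{2\beta d} \]
for a sufficiently small constant $c$, then $u \leq \ell$ almost everywhere in $B_1$.
\end{prop}

\begin{proof}
For $j \geq 0$, let
\[ h_j := 2^{-j} (\ell-k), \qquad R_j := 1+2^{-j}, \qquad E_j := \{u > \ell-h_j\} \cap B_{R_j}. \]
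Every $E_j$ contains $\{u>\ell\} \cap B_1$, so it is enough to show that $|E_j| \to 0$. We may assume that $|E_j|>0$ for all $j$.

Take a cutoff $\zeta \in C_c^\infty(B_{R_j})$, equal to one on $B_{R_{j+1}}$, with $|\nabla \zeta| \leq C2^j$. Apply Lemma \ref{l:key} to the set $E_{j+1}$ and the levels $\ell-h_j < \ell-h_{j+1}$. By the upper bound on $G$ and \eqref{e:caccioppoli},
\[ |E_{j+1}| \leq C \big( r h_j^{2\beta} \big)^{-d} |E_j| \, |E_{j+1}| + C 2^j r |E_j|. \]
We choose $r$ to be the multiple of $h_j^{-2\beta} |E_j|^{1/d}$ for which the first term on the right equals $|E_{j+1}|/2$. With $b = 2^{1+2\beta}$, we get
\[ |E_{j+1}| \leq C_1 b^j (\ell-k)^{-2\beta} |E_j|^{1+1/d}. \]
If $c$ is small, then $C_1 (\ell-k)^{-2\beta} |E_0|^{1/d} \leq b^{-d}$, and $|E_j| \leq b^{-dj} |E_0|$ follows by induction.
\end{proof}

The oscillation estimate of \cite{Sil} is an immediate consequence. We will need it only in Section \ref{s:decay}.

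\begin{thm} \label{t:oscillation}
Every nonnegative entropy subsolution in $B_2$ satisfies
\[ \|u\|_{L^\infty(B_1)} \leq C \|u\|_{L^1(B_2)}^{1/(1+2\beta d)}. \]
\end{thm}

\begin{proof}
Suppose that $U := \|u\|_{L^\infty(B_1)} > 0$. We claim that $|\{u>U/3\} \cap B_2| \geq c \, U^{2\beta d}$. If $U/3 \in I$, this is Proposition \ref{p:density} with $k = U/3$ and $\ell = 2U/3$. Otherwise $u>U/3$ throughout $B_2$, and the claim holds because $U \leq \max I$. Hence $\|u\|_{L^1(B_2)} \geq c \, U^{1+2\beta d}$.
\end{proof}

\section{Continuity outside the jump set}
\label{s:continuity}

We now apply Lemma \ref{l:key} with a cutoff much wider than the Gaussian.

\begin{prop} \label{p:jump}
Let $u$ be an entropy solution in $\Omega$. If $\underline u(x_0) < \overline u(x_0)$, then
\[ \liminf_{R \to 0} \frac{\mu(B_R(x_0) \times \R)}{R^{d-1}} > 0. \]
In particular, $x_0 \in J$.
\end{prop}

\begin{proof}
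Take $x_0 = 0$ and fix levels $\underline u(0) < k' < k < \ell < \ell' < \overline u(0)$. In this proof the constants may depend on these levels. Let $B_R \subset \Omega$ and $0 < r \leq R/2$, and set
\[ E := \{u>\ell\} \cap B_r, \qquad F := \{u<k\} \cap B_r. \]
The essential supremum of $u$ on $B_{r/2}$ exceeds $\ell'$. So Proposition \ref{p:density}, applied to $u(rx/2)$ with the levels $\ell<\ell'$, gives $|E| \geq c r^d$. The same argument for $-u$, with the levels $-k<-k'$, gives $|F| \geq c r^d$.

Apply Lemma \ref{l:key} with a cutoff $\zeta \in C_c^\infty(B_R)$ that equals one on $B_{R/2}$ and has $|\nabla \zeta| \leq C/R$. The function $G_r * \one_E$ has integral $|E|$, and $F$ is disjoint from $\{u>k\}$. Thus the left hand side of \eqref{e:key} is at least
\[ \int_F G_r * \one_E \dd x \geq r^{-d} \, |E| \, |F| \, \inf_{B_2} G \geq c r^d. \]
Dividing \eqref{e:key} by $r^d$, we obtain
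\[ c \leq C \, \frac{\mu(B_R \times \R)}{r^{d-1}} + C \, \frac rR. \]
Choose $r = \eps R$, with $\eps>0$ fixed so that the last term is at most $c/2$. The resulting lower bound for $R^{1-d} \mu(B_R \times \R)$ does not depend on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:continuity}]
By Proposition \ref{p:jump}, $\underline u = \overline u$ at every point of $\Omega \setminus J$, which is the first assertion. The set $J$ is Lebesgue null, because the Radon measure $\mu(\,\cdot \times \R)$ has finite $d$-dimensional density almost everywhere. So $\overline u = u$ almost everywhere, and $\overline u$ is the required representative.
\end{proof}

\begin{remark}
The converse is elementary. If the essential range of $u$ in $B_{2R}(x_0)$ lies in an interval of length $\omega$, then in that ball $\mu_v = 0$ for $v$ outside the interval, and $|q_v| \leq C\omega$ for $v$ inside it. The identity in \eqref{e:caccioppoli} gives $\mu(B_R(x_0) \times \R) \leq C \omega^2 R^{d-1}$. Hence $J = \{\underline u < \overline u\}$, and the upper limit in the definition of $J$ can be replaced by a lower limit.
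\end{remark}

\section{Decay in $L^\infty$}
\label{s:decay}

As in \cite{Sil}, we combine Theorem \ref{t:oscillation} with an anisotropic scaling. Instead of improving the exponent step by step, we estimate the time it takes for the supremum to halve. We use the standard facts that $u$ takes values in $I$ and that $\|u(t,\cdot)\|_{L^1} \leq \|u_0\|_{L^1}$, see \cite{Kru}.

\begin{proof}[Proof of Theorem \ref{t:decay}]
Note that $0 \in I$, since $u_0$ is integrable. By symmetry it is enough to bound $u_+$, and we may assume that $\Lambda := \max I > 0$ and $u_0 \neq 0$.

The matrix with columns $f''(0), \dots, f^{(m+1)}(0)$ has rank $n$. Reducing it to row echelon form, we find an invertible change of variables $x \mapsto L(x - t f'(0))$ after which
\[ f_i'(v) = v^{j_i} + o(v^{j_i}) \quad \text{as } v \to 0, \qquad 1 \leq j_1 < \dots < j_n \leq m. \]
Let $N := 1 + j_1 + \dots + j_n$, so that $N \leq 1/\gamma_0$. For $v \in [0,1]$ and $\lambda \in (0,\Lambda]$, put
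\[ a_\lambda(v) := \big( 1, \lambda^{-j_1} f_1'(\lambda v), \dots, \lambda^{-j_n} f_n'(\lambda v) \big), \qquad a_0(v) := (1, v^{j_1}, \dots, v^{j_n}). \]
The map $\lambda \mapsto a_\lambda$ is continuous from $[0,\Lambda]$ to $C^m([0,1])$, and every $a_\lambda$ satisfies the spanning condition. By compactness, $\max_{0 \leq j \leq m} |a_\lambda^{(j)}(v) \cdot \xi| \geq c$ for all $\lambda$, $v$ and $|\xi|=1$. By Taylor's formula, the function $s \mapsto a_\lambda(v+hs) \cdot \xi$ on $[0,1]$ differs by $o(h^m)$, uniformly, from a polynomial of degree at most $m$ having a coefficient of size at least $ch^m$. Its $L^2$ norm is therefore at least $ch^m$ for small $h$. This gives \eqref{e:gram} for $a_\lambda$ with $\beta = 2m+1$, first for small $h$ and then for all $h \leq 1$. So Theorem \ref{t:oscillation} holds for $a_\lambda$ with a constant independent of $\lambda$.

Suppose that $u \leq \lambda$ for $t>T$, and let
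\[ \tau = \tau(\lambda) := \big( M \|u_0\|_{L^1} \lambda^{-N} \big)^{1/n}. \]
For any $t_0 \geq T+2\tau$ and $x_0 \in \R^n$, the function
\[ w(s,y) := \lambda^{-1} u_+ \big( t_0 + \tau s, \; x_0 + \tau (\lambda^{j_1} y_1, \dots, \lambda^{j_n} y_n) \big) \]
is an entropy subsolution for $a_\lambda$ in $B_2 \subset \R^{n+1}$, with values in $[0,1]$ and $\|w\|_{L^1(B_2)} \leq 4/M$. We fix $M$, independent of $\lambda$, so large that Theorem \ref{t:oscillation} gives $w \leq 1/2$ in $B_1$. Thus $u \leq \lambda/2$ for $t > T+2\tau(\lambda)$.

We iterate this statement, starting from $\lambda = \Lambda$ and $T=0$. The waiting times grow geometrically, so $u \leq \lambda$ for $t > C\tau(\lambda)$ whenever $\lambda = 2^{-i} \Lambda$. After enlarging $C$, the same holds for every $\lambda>0$. This means that $u_+^N \leq C \|u_0\|_{L^1} t^{-n}$. Since $u$ is bounded and $1/\gamma \geq N$, the theorem follows.
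\end{proof}

\section{Entropy dissipation away from the jump set}
\label{s:dissipation}

It remains to see that continuous entropy solutions dissipate no entropy. This is due to Dafermos \cite{Daf} in one space dimension, and to Silvestre \cite{Sil} and Bianchini, Bonicatto and Marconi \cite{BBM} in general. Like these authors we follow characteristics, but we need only a one-sided statement. It comes from Kruzhkov's cone estimate \cite{Kru} at a first touching point.

\begin{lemma} \label{l:invariance}
Let $u$ be a continuous entropy subsolution in $\Omega$, let $v \in I$, and suppose that $y + t a(v) \in \Omega$ for all $t \in [0,T]$. If $u(y)<v$, then $u(y+Ta(v))<v$.
\end{lemma}

\begin{proof}
Let $D_t$ be the closed ball with center $y+ta(v)$ and radius $\delta e^{-t}$. Fix $\delta>0$ so small that $D_t \subset \Omega$ for $t \in [0,T]$ and $u<v$ on $D_0$. If the conclusion fails, there is a first time $t_0 \in (0,T]$ at which $u(z) = v$ for some $z \in D_{t_0}$. Put $\eps = \delta e^{-t_0}/2$ and, for small $\tau>0$, consider the balls
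\[ B(s) := B_{\eps(\tau+s)}(z - s a(v)), \qquad 0 \leq s \leq \tau. \]
Since $1+\tau \leq e^\tau$, we have $B(\tau) \subset D_{t_0-\tau}$. Hence $u \leq k$ on $B(\tau)$ for some $k \in I \cap (v-\tau,v)$. If $\tau$ is small, \eqref{e:flux} and the continuity of $u$ and $a$ give $|q_k - (u-k)_+ a(v)| \leq \eps (u-k)_+$ on all these balls. With $\nu$ the outer normal,
\[ \frac{\mathrm d}{\mathrm d s} \int_{B(s)} (u-k)_+ \dd x = \int_{\partial B(s)} (u-k)_+ \big( \eps - a(v) \cdot \nu \big) \dd S \geq - \int_{\partial B(s)} q_k \cdot \nu \dd S \geq 0, \]
because $q_k$ is continuous and $\dv q_k \leq 0$. But the integral of $(u-k)_+$ is positive over $B(0)$ and zero over $B(\tau)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dissipation}]
By Theorem \ref{t:continuity}, we may take $u$ continuous in the open set $\Omega \setminus \overline J$. Lemma \ref{l:invariance}, applied there to $u$ and to $-u$, shows that
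\[ a(v) \cdot \nabla \one_{u<v} \geq 0 \qquad \text{and} \qquad a(v) \cdot \nabla \one_{u>v} \geq 0 \]
as distributions. For all but countably many $v$, the two indicator functions add up to one almost everywhere, so both distributions vanish. By \eqref{e:flux}, $\mu_k = -\dv q_k = 0$ in $\Omega \setminus \overline J$ for every $k \in I$.
\end{proof}

\end{document}
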